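\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem}
\usepackage[cm]{fullpage}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Bn}{M_n(\B)}
\newcommand{\Refln}{M_n^{\mathrm{id}}(\B)}
\newcommand{\Halln}{M_n^{\mathrm{S}}(\B)}
\newcommand{\Kmint}{\mathbb{K}^{\infty}_t}
\newcommand{\Kmaxt}{\mathbb{K}^{-\infty}_t}
\newcommand{\J}{\mathscr{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\d}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic ranks of matrix monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the asymptotic size of a minimal generating set for several
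  monoids of $n\times n$ matrices over finite semirings. The monoids treated
  are: all boolean matrices, and the Hall matrices, for which we find three
  terms of an asymptotic expansion; the reflexive boolean matrices, for which we
  find two; the boolean matrices containing an element of a given permutation
  group; and all matrices over a finite positive semiring, such as a min-plus or
  max-plus semiring with threshold. The results rest on a theorem about boolean
  matrices with independent entries of any fixed density. Outside an event of
  arbitrarily small exponential order, such a matrix can fail to be prime only
  because of a configuration in a bounded number of its rows or columns.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the number of generators needed for a monoid of matrices of
large dimension. The \defn{rank} $\d(M)$ of a finite monoid $M$ is the smallest
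number of elements that generate it as a semigroup. Our main example is the
monoid $\Bn$ of $n\times n$ matrices over the boolean semiring $\B=\{0,1\}$, in
which $1+1=1$.

Devadze~\cite{Devadze} stated, and Konieczny~\cite{Kon11} proved, that a minimal
generating set for $\Bn$ consists of four fixed matrices and one prime matrix
from each class of primes under row and column permutations. Hivert, Mitchell,
Smith, and Wilson~\cite{HMSW} enumerated these classes by computer for $n\le8$,
finding $\d(M_8(\B))=459\,153$. For general $n$ they deduced super-exponential
growth from the lower bound $2^{n^2/4-O(n)}$ on the number of primes
in~\cite[Theorem 2.4.1]{Kim}. We prove that there is a constant $\theta<5/8$ such
that
\begin{equation}\label{eq:main}
  \d(\Bn)=\frac{2^{n^2}}{(n!)^2}\left(1-2n(n-1)\Big(\frac34\Big)^n
  -\left(6\binom n4-10\binom n3\right)\Big(\frac58\Big)^n+O(\theta^n)\right).
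\end{equation}

For a subgroup $G$ of the symmetric group $S_n$, the \defn{containment closure}
$\bar G$ is the monoid of boolean matrices having a $1$ in every position where
some permutation matrix from $G$ does. The trivial group gives the monoid
$\Refln$ of \defn{reflexive} matrices, and $S_n$ gives the monoid $\Halln$ of
\defn{Hall} matrices. The ranks of these two monoids are computed in~\cite{HMSW}
for $n\le7$ and $n\le8$ respectively, and the case of other groups is raised
there as a problem. We find $\d(\bar G)$ asymptotically, uniformly in $G$.

The min-plus and max-plus semirings with threshold $t$ are denoted by $\Kmint$
and $\Kmaxt$. In dimension $2$ and for $t\ge1$, their matrix monoids have ranks
$t+4$ and $(t^2+3t+8)/2$ respectively~\cite{HMSW}. Later work of
Aird~\cite{Aird} treats triangular matrices, and matrices of dimension at most
$3$ over the tropical integers. We show that in large dimension both ranks are
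asymptotic to $(t+2)^{n^2}/(n!)^2$. Table~\ref{tab:results} summarises our
results. They are asymptotic, and do not give the exact value of $\d(M_9(\B))$.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l|l|l}
    monoid & exact rank in~\cite{HMSW} & rank as $n\to\infty$\\ \hline
    $\Bn$, $\Halln$ & $n\le8$ & the right-hand side of \eqref{eq:main}\\
    $\Refln$ & $n\le7$ &
      $2^{n^2-n}\big(1-n(n-1)(3/4)^{n-2}+O(n^4(5/8)^n)\big)$\\
    $\bar G$, for any $G\le S_n$ & -- &
      $\big(1+O(n^2(3/4)^n)\big)\,|\bar G|/|G|^2$\\
    $M_n(\Kmint)$, $M_n(\Kmaxt)$ & $n=2$ &
      $\big(1+O(\vartheta^n)\big)\,(t+2)^{n^2}/(n!)^2$
  \end{tabular}
  \caption{The ranks found in this paper; $\vartheta<1$ depends only on $t$.}
  \label{tab:results}
\end{table}

A factorisation in $\Bn$ is the same as a covering of the $1$s of a matrix by $n$
rectangles, and the least possible number of rectangles is the \defn{boolean
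rank} of the matrix. The closest earlier work on random matrices is that of
Pourmoradnasseri and Theis~\cite{PT}. For entries equal to $1$ with a fixed
probability $p\le1/2$, they show that the boolean rank is $(1-o(1))n$ with high
probability. Their argument bounds the area of a rectangle; the largest
rectangles are thin, as shown by Park and Szpankowski~\cite{PS}. Area alone loses
a constant factor when $p>1/2$, which is the range needed for tropical matrices.
We show that, for every fixed $p\in(0,1)$, the matrix is prime with high
probability, and so has boolean rank exactly $n$. We also find the exponential
rate at which the probability of failure decays.

We recall an unpublished note of Y.~Shitov to the effect that almost all boolean
matrices are prime under the uniform distribution. We have not been able to
confirm this reference and do not use it. We claim no priority for that
qualitative statement, or for the leading term of \eqref{eq:main}, which follows
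from it.

In Section~\ref{sec:prelim} we collect the facts about generators and probability
that we need. Section~\ref{sec:bool} is devoted to boolean matrices. The theorem
on random matrices is proved in Section~\ref{sec:random}, and is applied to
$\Bn$, $\bar G$, $\Refln$, and $\Halln$ in
Sections~\ref{sec:full}--\ref{sec:hall}. In Section~\ref{sec:trop} we treat finite
positive semirings, and in particular $\Kmint$ and $\Kmaxt$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix semigroups}

Write $[n]=\{1,\ldots,n\}$. We identify a boolean vector or matrix with the set
of positions of its $1$s. Row $i$ and column $j$ of $A$ are $A_{i*}$ and
$A_{*j}$, and $A_W$ is the submatrix formed by the rows with indices in $W$.

The \defn{column space} $P(B)$ of $B\in M_w(\B)$ is the set of all unions of
columns of $B$, including the empty union. A matrix with $w$ rows has the form
$BC$ if and only if all of its columns lie in $P(B)$. The units of $M_w(\B)$ are
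the permutation matrices, and $P(B)=\B^w$ only if $B$ is one of these.

A \defn{rectangle} is a set $X\times Y$ with $X,Y\subseteq[n]$, possibly empty. A
\defn{cover} of $A\in\Bn$ is a list of $n$ rectangles $X_k\times Y_k$ with union
$A$. Every factorisation $A=BC$ in $\Bn$ gives a cover, with $X_k=B_{*k}$ and
$Y_k=C_{k*}$.

\subsection{Minimal generating sets}

Let $M$ be a finite monoid with group of units $H$. A non-unit $x$ is
\defn{prime} if in every factorisation $x=yz$ one of $y,z$ is a unit. We call the
sets $HxH$ \defn{double cosets}. If $x$ is prime, then so is every element of
$HxH$.

\begin{lemma}\label{lem:gens}
  The rank $\d(M)$ is at least the number of double cosets of primes, and at most
  $|H|$ plus the number of all double cosets. The $\J$-class of a prime $x$ is
  $HxH$.
\end{lemma}
\begin{proof}
  In a finite monoid, a product is a unit only if all of its factors are. Hence
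  any product equal to a prime $x$ has exactly one non-unit factor, since
  otherwise it could be split between two such factors. That factor lies in
  $HxH$. This gives the lower bound and the last assertion. For the upper bound,
  $H$ and one element from each double coset generate $M$.
\end{proof}

We count double cosets by the standard method for unlabelled graphs; see
\cite{HP}.

\begin{lemma}\label{lem:orbits}
  Let $Z\le H$ be central in $M$, and let $\Delta$ be the sum of
  $|\{x\in M:gx=xh\}|$ over all $(g,h)\in H\times H$ not of the form $(z,z)$ with
  $z\in Z$. If $Q\subseteq M$ is a union of double cosets, then the number of
  these lies between $|Z||Q|/|H|^2$ and $(|Z||Q|+\Delta)/|H|^2$.
\end{lemma}
\begin{proof}
  Apply the orbit-counting lemma to the action $x\mapsto gxh^{-1}$ of $H\times H$
  on $Q$. Each pair $(z,z)$ fixes all of $Q$.
\end{proof}

\subsection{Probability}

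For $p\in(0,1)$ put $q=1-p$, and let $\mu_p$ be the measure on boolean vectors or
matrices under which the entries are independently $1$ with probability $p$.
Logarithms are natural. We use the following standard facts.

\begin{enumerate}[label={\rm(\roman*)}]
  \item \emph{Harris's inequality}~\cite{Harris}. If $Q_1,\ldots,Q_k$ are
    decreasing events, then $\mu_p(\bigcap Q_i)\ge\prod\mu_p(Q_i)$.
  \item \emph{The bounded differences inequality}~\cite{McD}. If $f$ is a
    function of $N$ independent variables, and changing one variable changes $f$
    by at most $b$, then
    $\Pr(|f-\mathbb{E}f|\ge y)\le2\exp(-2y^2/(Nb^2))$ for $y>0$.
  \item For $0<\eps<1/2$, the set $[n]$ has at most $e^{\beta(\eps)n}$ subsets of
    size at most $\eps n$, where
    $\beta(\eps)=-\eps\log\eps-(1-\eps)\log(1-\eps)$.
  \item \emph{The Bonferroni inequalities}. If $\Sigma_k$ is the sum of the
    probabilities of the $k$-fold intersections of a finite family of events,
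    then the probability of their union lies between $\Sigma_1-\Sigma_2$ and
    $\min(\Sigma_1,\Sigma_1-\Sigma_2+\Sigma_3)$.
\end{enumerate}

\section{Boolean matrix monoids}\label{sec:bool}

\subsection{Preliminaries}

An \defn{obstruction} of size $w\ge1$ in $A\in\Bn$ is a set $W$ of $w$ rows such
that $A_W=B'C'$ for some non-permutation matrix $B'\in M_w(\B)$ and some
$w\times n$ matrix $C'$. For given $W$ and $B'$, this happens with probability
$\mu_p(P(B'))^n$. For example, if one row of $A$ is contained in another, then the
two rows form an obstruction with
$B'=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and here
$\mu_p(P(B'))=1-pq$.

\begin{lemma}\label{lem:converse}
  If $A\in\Bn$ has an obstruction of size $w$ and more than $n+w^2$ entries equal
  to $1$, then $A$ is not prime.
\end{lemma}
\begin{proof}
  After permuting rows, $A=\operatorname{diag}(B',I)\,C$, where $C$ is $C'$
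  followed by the remaining rows of $A$. The first factor is not a unit. If $C$
  were a unit, then $A$ would have at most $n+w^2$ entries equal to $1$.
\end{proof}

For fixed $p$ and $w$, the probability of having at most $n+w^2$ entries equal to
$1$ is $e^{-\Omega(n^2)}$.

An \defn{$s$-fan} in $A$ consists of distinct rows $i_0,i_1,\ldots,i_s$ such that
the rows $i_1,\ldots,i_s$ agree in every column where row $i_0$ has a $0$. Given
rows form an $s$-fan with probability $(p+q(p^s+q^s))^n$.

In the next two lemmas, $M$ is either $\Bn$ or $\bar G$ for some $G\le S_n$. The
group of units $H$ is $S_n$ or $G$ respectively, and $|M|\ge2^{n^2-n}$. Implied
constants never depend on $G$.

\begin{lemma}\label{lem:condition}
  If membership of $Q\subseteq\Bn$ depends only on $w$ given rows, or only on $w$
  given columns, then $|Q\cap M|\le2^w\mu_{1/2}(Q)|M|$.
\end{lemma}
\begin{proof}
  This is clear for $M=\Bn$. Let $M=\bar G$, and fix all entries outside the $w$
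  given rows (or columns). Exactly $2^{wn}\mu_{1/2}(Q)$ completions lie in $Q$. If
  some completion contains $g\in G$, then at least $2^{wn-w}$ completions contain
  $g$, and so lie in $M$. Sum over the choices of fixed entries that have a
  completion in $M$.
\end{proof}

\begin{lemma}\label{lem:symmetry}
  For $Z$ trivial, the sum $\Delta$ of Lemma~\ref{lem:orbits} is
  $O(n^82^{-n}|M|)$.
\end{lemma}
\begin{proof}
  Let $u\ge2$ be the larger of the numbers of points moved by $g$ and by $h$. At
  most $n^{2u}$ pairs have a given $u$. The equation $gA=Ah$ says that $A$ is
  invariant under a permutation of $[n]^2$ that moves at least $un$ positions. It
  therefore has at most $2^{n^2-un/2}\le2^{n-un/2}|M|$ solutions, and the pairs
  with $u\ge4$ contribute $O(n^82^{-n}|M|)$. If $u\le3$, then two specified rows,
  or two specified columns, of a solution agree in $n-3$ specified places. By
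  Lemma~\ref{lem:condition}, these pairs contribute $O(n^62^{-n}|M|)$.
\end{proof}

\subsection{Random boolean matrices}\label{sec:random}

In this section $A\in\Bn$ is distributed according to $\mu_p$, and $n$ is
sufficiently large in terms of all constants.

\begin{thm}\label{thm:local}
  Let $p\in(0,1)$, $K>0$, and $s\ge2$. There is an integer $m\ge2$ such that, for
  all sufficiently large $n$, with probability at least $1-e^{-Kn}$ one of the
  following holds:
  \begin{enumerate}[label={\rm(\roman*)}]
    \item $A$ is prime;
    \item $A$ or $A^T$ has an obstruction of size at most $m$;
    \item $A$ or $A^T$ has an $s$-fan.
  \end{enumerate}
\end{thm}

The proof occupies four lemmas. We show that the rectangles of a cover cannot
include both many long horizontal ones and many long vertical ones. We then show
that all but boundedly many of them are essentially single rows, or that all but
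boundedly many are essentially single columns. Both steps use the following
substitute for a bound on area.

Let $\X$ be a list of subsets of $[n]$, each of size at least $2$. A vector $x$
\defn{isolates} $i$ from $\X$ if $i\in x$ and no member of $\X$ that contains $i$
is a subset of $x$. The \defn{load} of $i$ is
\[
  \ell(i)=\frac1q\sum_{X\in\X,\ i\in X}p^{|X|-1}.
\]
Put $\kappa=q^{-3}$. It is important that $\kappa$ does not depend on the sizes
of the members of $\X$.

\begin{lemma}\label{lem:load}
  The sum of all loads is at most $\kappa|\X|$. Conditional on $i\in x$, a
  $\mu_p$-random vector $x$ isolates $i$ with probability at least
  $e^{-\ell(i)}$.
\end{lemma}
\begin{proof}
  Each $X$ contributes $|X|p^{|X|-1}/q\le q^{-1}\sum_{u\ge1}up^{u-1}=\kappa$ to the
  sum. The events $X\setminus\{i\}\not\subseteq x$ are decreasing. By Harris's
  inequality, the conditional probability is at least
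  $\prod_{X\ni i}(1-p^{|X|-1})$. Finally, $1-y\ge e^{-y/q}$ for $0\le y\le p$.
\end{proof}

We now fix constants depending only on $p$. Let
\[
  \lambda=\log(1/p),\qquad \alpha=\tfrac14pe^{-8\kappa},\qquad
  \delta=\min(\tfrac12,\tfrac14\alpha\lambda),\qquad
  \gamma=\tfrac18p\delta^2e^{-8\kappa/\delta}.
\]
Choose $\eps\in(0,1/2)$ with $\beta(\eps)\le\lambda\min(\alpha/24,\gamma/4)$, and
an integer $L\ge2$ with $p^L<\eps/2$. Put $\eta=\min(\eps/2,\alpha)$.

A set $W$ of rows is \defn{regular} if, for every $F\subseteq\B^W$, the proportion
of columns of $A_W$ that lie in $F$ is within $\eta$ of $\mu_p(F)$.

\begin{lemma}\label{lem:regular}
  There is a constant $r$ such that, with probability at least $1-e^{-(K+1)n}$,
  there is a set $E$ of at most $r$ rows for which every non-empty set of at most
  $8L^2$ rows outside $E$ is regular.
\end{lemma}
\begin{proof}
  By the bounded differences inequality, a given set of at most $8L^2$ rows is
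  irregular with probability $O(e^{-2\eta^2n})$. The sum of these probabilities
  over all such sets is at most $e^{-\eta^2n}$. Disjoint sets of rows are
  independent, so the probability that $k=\lceil(K+1)/\eta^2\rceil$ pairwise
  disjoint such sets are irregular is at most $e^{-k\eta^2n}\le e^{-(K+1)n}$. Let
  $E$ be the union of a maximal family of pairwise disjoint irregular sets of
  size at most $8L^2$, and take $r=8L^2k$.
\end{proof}

Call $A$ \defn{typical} if both $A$ and $A^T$ have such a set; we then fix one
for each, and write $E$ for that of $A$. A rectangle $X\times Y$ is \defn{wide}
if $|Y|\ge\eps n$, \defn{tall} if $|X|\ge\eps n$, and \defn{small} if it is
neither. If $A$ is typical, then regularity and the inequality $p^L+\eta<\eps$
give
\begin{equation}\label{eq:thin}
  |X\setminus E|<L\quad\text{for every wide rectangle }X\times Y\subseteq A.
\end{equation}
In particular, no rectangle contained in a typical matrix is both wide and tall.

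\begin{lemma}\label{lem:onesided}
  The following holds with probability $1-e^{-\Omega(n^2)}$. If $A$ is typical,
  then every cover of $A$ has at most $\delta n$ tall rectangles or at most
  $\delta n$ wide rectangles.
\end{lemma}
\begin{proof}
  Put $D=8L/\delta$. Define a \emph{pattern} to be a pair $(\X,I)$ such that:
  \begin{itemize}
    \item $\X$ is a list of at most $n$ subsets of $[n]$, with sizes between $2$
      and $L$, and no point lies in more than $D$ of them;
    \item $I$ is a set of at least $\delta n/2$ points, each of load at most
      $4\kappa/\delta$.
  \end{itemize}
  There are $e^{O(n\log n)}$ patterns. Given patterns $(\X,I)$ and $(\Y,J)$, call
  $(i,j)\in I\times J$ \emph{exposed} if $A_{*j}$ isolates $i$ from $\X$ and
  $A_{i*}$ isolates $j$ from $\Y$.

  Conditional on $A_{ij}=1$, these two conditions are independent. By
  Lemma~\ref{lem:load}, the expected number of exposed positions is at least
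  $(\delta n/2)^2pe^{-8\kappa/\delta}=2\gamma n^2$. Changing the entry $A_{uv}$
  can affect only $(u,v)$, the positions $(i,v)$ with $i$ and $u$ in a common
  member of $\X$, and the positions $(u,j)$ with $j$ and $v$ in a common member of
  $\Y$. There are at most $2DL+1$ of these. The bounded differences inequality and
  a union bound show that, with probability $1-e^{-\Omega(n^2)}$:
  \begin{enumerate}[label={\rm(\alph*)}]
    \item every pair of patterns has at least $\gamma n^2$ exposed positions.
  \end{enumerate}
  There are at most $e^{2\beta(\eps)n^2}\le e^{\lambda\gamma n^2/2}$ lists of $n$
  small rectangles. A given set of at least $\gamma n^2$ positions is contained in
  $A$ with probability at most $e^{-\lambda\gamma n^2}$. So, with probability
  $1-e^{-\Omega(n^2)}$:
  \begin{enumerate}[label={\rm(\alph*)},start=2]
    \item every union of at most $n$ small rectangles contained in $A$ has fewer
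      than $\gamma n^2$ positions.
  \end{enumerate}

  Suppose that $A$ is typical, satisfies (a) and (b), and has a cover with more
  than $\delta n$ wide and more than $\delta n$ tall rectangles. Then there are
  fewer than $(1-\delta)n$ of each kind. Call a row \emph{heavy} if it belongs to
  $E$ or meets more than $D$ wide rectangles of the cover. By \eqref{eq:thin}, at
  most $r+Ln/D\le\delta n/4$ rows are heavy. For each wide $X_k\times Y_k$, let
  $X_k'$ be the set of non-heavy rows in $X_k$. Let $\X$ list those $X_k'$ of size
  at least $2$. Let $I$ be the set of non-heavy rows $i$ of load at most
  $4\kappa/\delta$ such that no $X_k'$ equals $\{i\}$. By Lemma~\ref{lem:load}, at
  most $\delta n/4$ rows have larger load, and so
  \[
    |I|\ge n-\delta n/4-\delta n/4-(1-\delta)n=\delta n/2.
  \]
  Hence $(\X,I)$ is a pattern. Define $(\Y,J)$ dually from the tall rectangles.

  If $i\in I$ and $(i,j)$ lies in a wide rectangle $X_k\times Y_k$, then $X_k'$ is
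  a member of $\X$ with $i\in X_k'\subseteq A_{*j}$, so $(i,j)$ is not exposed.
  Dually, no exposed position lies in a tall rectangle. Exposed positions belong
  to $A$, so they are all covered by small rectangles. This contradicts (a) and
  (b).
\end{proof}

\begin{lemma}\label{lem:lines}
  There is a constant $m_0$ such that the following holds with probability at
  least $1-e^{-(K+1)n}$. If $A$ is typical, then in every cover of $A$ with at most
  $\delta n$ tall rectangles, all but at most $m_0$ rows $i$ satisfy
  $X_k\setminus E=\{i\}$ for some $k$.
\end{lemma}
\begin{proof}
  Choose an integer $a_0\ge\max(r,4(K+2)/(\alpha\lambda))$. For $a\ge a_0$,
  consider the subsets of $[n]^2$ obtained as follows. Choose a set $I$ of $a$
  rows, and take a union of at most $2a$ non-wide rectangles inside $I\times[n]$,
  at most $\delta n$ of which are tall.

  There are at most $n^a$ choices for $I$, and at most $e^{4a\beta(\eps)n}$ for the
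  small rectangles. For the tall rectangles there are at most $2^{a\delta n}$
  choices of row sets, since these are subsets of $I$, and at most
  $e^{2a\beta(\eps)n}$ choices of column sets. (Shorter lists are padded with
  empty rectangles.) The number of unions is therefore at most
  \[
    \exp\big(a\log n+6\beta(\eps)an+\delta an\big)\le\exp(3\alpha\lambda an/4).
  \]
  So the probability that, for some $a\ge a_0$, such a union has at least
  $\alpha an$ positions and is contained in $A$ is at most
  $ne^{-\alpha\lambda a_0n/4}\le e^{-(K+1)n}$. Assume that this does not happen,
  and that $A$ is typical.

  Take a cover with at most $\delta n$ tall rectangles. Let $I$ be the set of rows
  $i\notin E$ such that no $X_k\setminus E$ equals $\{i\}$, and suppose that
  $a=|I|\ge a_0$. Each of the $n-|E|-a$ rows $i\notin E\cup I$ has a rectangle with
  $X_k\setminus E=\{i\}$. These rectangles occupy distinct places in the cover and
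  do not meet the rows $I$. Hence at most $a+|E|\le2a$ rectangles meet the rows
  $I$.

  Let $\X$ list the sets $X_k\setminus E$ for the wide rectangles that meet the
  rows $I$. Each has size at least $2$ by the definition of $I$, and less than $L$
  by \eqref{eq:thin}. The loads sum to at most $2\kappa a$, and the sizes sum to
  at most $2La$. Hence at least $a/2$ rows $i\in I$ have load at most $8\kappa$ and
  lie in at most $8L$ members of $\X$. For such an $i$, the event that a vector
  isolates $i$ depends on at most $8L^2$ coordinates, all outside $E$. Its measure
  is at least $pe^{-8\kappa}=4\alpha$, by Lemma~\ref{lem:load}. By regularity, at
  least $2\alpha n$ columns $A_{*j}$ isolate $i$. For each of these, $(i,j)$
  belongs to $A$ but to no wide rectangle of the cover.

  Thus the non-wide rectangles, intersected with $I\times[n]$, cover at least
  $\alpha an$ positions, contrary to our assumption. It follows that $a<a_0$, and
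  we may take $m_0=r+a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  With probability at least $1-4e^{-(K+1)n}-e^{-\Omega(n^2)}\ge1-e^{-Kn}$, the
  matrix $A$ is typical, is not a unit, and satisfies Lemma~\ref{lem:onesided},
  and both $A$ and $A^T$ satisfy Lemma~\ref{lem:lines}. Assume this, and suppose
  that $A=BC$, where neither factor is a permutation matrix. Transposing if
  necessary, we may assume that the corresponding cover has at most $\delta n$
  tall rectangles.

  There is then a set $R$ of at least $n-m_0$ rows, and an index $k(i)$ for each
  $i\in R$, with $X_{k(i)}\setminus E=\{i\}$. Call the other indices \emph{spare};
  there are at most $m_0$ of them. For $i\in R$,
  \begin{equation}\label{eq:row}
    A_{i*}=Y_{k(i)}\cup\bigcup\{Y_k:k\text{ is spare and }i\in X_k\}.
  \end{equation}
  Let $T=\{i\in R:X_{k(i)}\ne\{i\}\}$, and put $m=m_0+sr2^{m_0}$.

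  Suppose first that $|T|>sr2^{m_0}$. By the pigeonhole principle, there are
  $i_0\in E$ and distinct $i_1,\ldots,i_s\in T$ such that $i_0\in X_{k(i_u)}$ for
  $1\le u\le s$, and $i_1,\ldots,i_s$ belong to the same sets $X_k$ with $k$ spare.
  Then $Y_{k(i_u)}\subseteq A_{i_0*}$ for $1\le u\le s$. By \eqref{eq:row}, the
  rows $i_0,\ldots,i_s$ form an $s$-fan.

  Otherwise, let $W$ be the set of $i$ for which $\{i\}$ is not a column of $B$.
  Then $|W|\le m$, and $W$ is non-empty because $B$ is not a permutation matrix.
  For each $i\notin W$, delete from $B$ row $i$ and one column equal to $\{i\}$.
  This leaves a square matrix $B'$ with $A_W=B'C'$, where $C'$ consists of the
  corresponding rows of $C$. If $B'$ is not a permutation matrix, then $W$ is an
  obstruction. If it is, take any $i\in W$. Then $i$ lies in exactly one $X_k$, so
  $A_{i*}=Y_k$. Since $X_k\ne\{i\}$, some other row of $A$ contains $A_{i*}$, and
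  $A$ has an obstruction of size $2$.
\end{proof}

Let $c(p)$ be the supremum of $\mu_p(P(B))$ over all square boolean matrices $B$,
of all dimensions, that are not permutation matrices.

\begin{cor}\label{cor:rate}
  For every $p\in(0,1)$ this supremum is attained, $1-pq\le c(p)<1$, and
  \[
    \lim_{n\to\infty}\Pr(A\text{ is not prime})^{1/n}=c(p).
  \]
  In particular, $A$ has boolean rank $n$ with probability $1-e^{-\Omega(n)}$.
\end{cor}
\begin{proof}
  Since $1-pq=p+q^2$, we may choose $s$ and $K$ so that $p+q(p^s+q^s)$ and
  $e^{-K}$ are less than $1-pq$. Take $m$ from Theorem~\ref{thm:local}, and let
  $c_m$ be the maximum of $\mu_p(P(B))$ over non-permutation matrices of dimension
  at most $m$. Then $1-pq\le c_m<1$, and $A$ fails to be prime with probability
  $O(n^{m+s+1}c_m^n)$. By Lemma~\ref{lem:converse}, this probability is at least
  $\mu_p(P(B))^n-e^{-\Omega(n^2)}$ for every fixed non-permutation matrix $B$.
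  Hence $c(p)=c_m$, and the limit follows. Finally, a cover with an empty
  rectangle gives a factorisation in which $B$ has a zero column and $C$ has a
  zero row, so primes have boolean rank $n$.
\end{proof}

\subsection{The full boolean matrix monoid}\label{sec:full}

\begin{thm}\label{thm:full}
  There is a constant $\theta<5/8$ for which \eqref{eq:main} holds.
\end{thm}

We use the following form of Devadze's Theorem. By Lemma~\ref{lem:gens}, the
$\J$-classes in it are double cosets.

\begin{thm}[\cite{Devadze,Kon11}]\label{thm:devadze}
  For $n\ge3$, the rank of $\Bn$ is $4$ plus the number of $\J$-classes containing
  a prime.
\end{thm}

To count the primes, we identify the most probable obstructions for $p=1/2$. The
\defn{density} of a set of vectors is its measure under $\mu_{1/2}$. For distinct
indices $i,j$, let $F(i,j)$ be the set of vectors $x$ with $x_i\le x_j$. For a
cycle $\Gamma$ on three or four of the indices, let $F(\Gamma)$ be the set of
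vectors whose restriction to the vertices of $\Gamma$ is a union of edges. We
call these sets \defn{basic}. The density of $F(i,j)$ is $3/4$. That of
$F(\Gamma)$ is $5/8$ for a triangle, and $10/16=5/8$ for a $4$-cycle.

The possible sizes of large column spaces were found by Konieczny~\cite{Kon92}.
We need their structure at the top of the range, for which we give a direct
argument.

\begin{lemma}\label{lem:dense}
  If $B\in M_w(\B)$ is not a permutation matrix and $P(B)$ has density at least
  $5/8$, then $P(B)$ is contained in a basic set.
\end{lemma}
\begin{proof}
  The set of all rows is an obstruction in $B$. Let $W$ be a minimal obstruction,
  with $B_W=B'C'$, and put $v=|W|$. Every member of $P(B)$ restricts to a member
  of $P(B')$. So $P(B')$ has density at least $5/8$, and it suffices to show that
  $P(B')$ lies in a basic set. We may assume that no row of $B'$ is contained in
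  another. A zero column would give density at most $1/2$, so there is none, and
  $v\ge2$.

  Suppose that a column of $B'$ equals $\{i\}$. By the minimality of $W$, deleting
  this column and row $i$ leaves a permutation matrix. As $B'$ is not a
  permutation matrix, row $i$ has a $1$ in another column, and so it contains
  another row. This is a contradiction, so every column has at least two $1$s. The
  same is then true of every row, since a row with at most one $1$ would be
  contained in another.

  Suppose that a column $y$ has at least three $1$s. At most $2^{v-3}$ members of
  $P(B')$ contain $y$, and at most $2^{v-1}$ are unions of other columns. Every
  member is of one of these kinds, and the all-$1$ vector is of both. Hence
  $|P(B')|<\frac582^v$, which is a contradiction.

  So every column has exactly two $1$s, and by counting so does every row. Thus
  $B'$ is the incidence matrix of a $2$-regular multigraph on $W$. By minimality
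  this is a single cycle, and $v\ge3$ because the rows are distinct. A vector $x$
  lies in $P(B')$ if and only if no vertex belongs to $x$ while both of its
  neighbours do not. Suppose that $v\ge5$, and consider five consecutive vertices.
  Each violates this condition with probability $1/8$. Two adjacent vertices
  cannot both do so, and each of the at most six non-adjacent pairs does so with
  probability at most $1/32$. The density is then at most
  $1-(5/8-6/32)=9/16$. Hence $v\in\{3,4\}$, as required.
\end{proof}

A \defn{basic event} is the event that all columns of $A$ lie in a given basic
set, or that all rows do. It gives an obstruction of size at most $4$ in $A$ or
in $A^T$.

\begin{lemma}\label{lem:reduce}
  There is a constant $\theta<5/8$ with the following property. If $M$ is $\Bn$ or
  $\bar G$, then the number of elements of $M$ that are not prime in $\Bn$ and
  belong to no basic event is $O(\theta^n|M|)$.
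\end{lemma}
\begin{proof}
  Apply Theorem~\ref{thm:local} with $p=1/2$, $K=2$, and $s=4$. At most
  $e^{-2n}2^{n^2}\le(2e^{-2})^n|M|$ matrices fail its conclusion. By
  Lemma~\ref{lem:dense}, every other matrix to be counted, or its transpose, has a
  $4$-fan or an obstruction of size at most $m$ for which $P(B')$ has density less
  than $5/8$. Five given rows form a $4$-fan with probability $(9/16)^n$. There
  are finitely many possible $B'$, and polynomially many choices of rows or
  columns. The result follows from Lemma~\ref{lem:condition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
  Increase $\theta$ if necessary, so that $5/8-2^{-8}<\theta<5/8$. By
  Lemmas~\ref{lem:converse} and~\ref{lem:reduce}, the proportion of non-primes in
  $\Bn$ differs by $O(\theta^n)$ from the probability of the union of the basic
  events. We apply the Bonferroni inequalities to these events. There are
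  $\binom n3$ triangles and $3\binom n4$ cycles of length $4$, so
  \[
    \Sigma_1=2n(n-1)(3/4)^n+2\left(\binom n3+3\binom n4\right)(5/8)^n.
  \]

  Consider a basic event on columns and a basic event on rows. Ignoring at most
  four columns in the first and four rows in the second leaves conditions on
  disjoint sets of entries. So both hold with probability at most
  $(3/4)^{2(n-4)}=O((9/16)^n)$.

  Two basic events on the same side hold together with probability $\nu^n$, where
  $\nu$ is the density of the intersection of the two basic sets. This is a
  multiple of $2^{-8}$. Now $F(\Gamma)$ lies in no other basic set. Indeed, for
  any $i\ne j$ it contains a vector with $x_i=1$ and $x_j=0$, namely $\{i\}$ or an
  edge at $i$. Also, the sets $F(\Gamma)$ all have the same density, and
  $F(\Gamma)$ determines $\Gamma$: the vertices are those $i$ with
  $\{i\}\notin F(\Gamma)$, and the edges are the pairs of vertices in $F(\Gamma)$.
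  Hence $\nu<5/8$ whenever a cycle is involved.

  For distinct sets $F(i,j)$ and $F(i',j')$, we have $\nu=5/8$ if $i=i'$ or $j=j'$.
  Otherwise $\nu=9/16$ if the four indices are distinct, and $\nu=1/2$ if they are
  not. On each side, $2n\binom{n-1}2=6\binom n3$ pairs have $\nu=5/8$. Therefore
  \[
    \Sigma_2=12\binom n3(5/8)^n+O(\theta^n).
  \]
  If every two of three basic events form such a pair, then all three have the
  same first index or all three have the same second index, and the intersection
  has density $9/16$. Hence $\Sigma_3=O(\theta^n)$.

  The number of primes is thus $2^{n^2}(1-\Sigma_1+\Sigma_2+O(\theta^n))$. By
  Lemmas~\ref{lem:orbits} and~\ref{lem:symmetry}, the number of double cosets of
  primes is this quantity divided by $(n!)^2$. Theorem~\ref{thm:devadze} now gives
  \eqref{eq:main}.
\end{proof}

\subsection{Containment closures}

\begin{thm}\label{thm:closure}
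  Uniformly over all subgroups $G$ of $S_n$,
  \[
    \d(\bar G)=\big(1+O(n^2(3/4)^n)\big)\frac{|\bar G|}{|G|^2}.
  \]
\end{thm}
\begin{proof}
  By Lemmas~\ref{lem:condition} and~\ref{lem:reduce}, all but a proportion
  $O(n^2(3/4)^n)$ of the elements of $\bar G$ are prime in $\Bn$. These are also
  prime in $\bar G$, since any permutation matrix in $\bar G$ belongs to $G$. By
  Lemmas~\ref{lem:orbits} and~\ref{lem:symmetry}, the number of double cosets of
  primes and the number of all double cosets both have the stated form. Finally,
  $|G|^3/|\bar G|\le(n!)^32^{n-n^2}$, so the term $|H|$ in Lemma~\ref{lem:gens} is
  negligible.
\end{proof}

\subsection{Reflexive boolean matrices}

When $G$ is trivial we can identify the second term.

\begin{thm}
  The rank of $\Refln$ is $2^{n^2-n}\big(1-n(n-1)(3/4)^{n-2}+O(n^4(5/8)^n)\big)$.
\end{thm}
\begin{proof}
  A reflexive matrix is \defn{trim} if no row is contained in another row and no
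  column in another column. Let $\tau_n$ be the number of these. By
  \cite[Section 3.3]{HMSW}, $\Refln$ is generated by the trim matrices and the
  $n(n-1)$ matrices with a single off-diagonal $1$. So
  $\d(\Refln)\le\tau_n+n(n-1)$. Any basic event containing a trim matrix comes
  from a cycle. By Lemmas~\ref{lem:condition} and~\ref{lem:reduce}, all but
  $O(n^4(5/8)^n2^{n^2-n})$ trim reflexive matrices are therefore prime. Each of
  these primes lies in every generating set, by Lemma~\ref{lem:gens}.

  It remains to estimate $\tau_n$. In a uniformly random reflexive matrix the
  off-diagonal entries are independent. For $A_{i*}\subseteq A_{j*}$ we need
  $A_{ji}=1$, nothing in column $j$, and $A_{ik}\le A_{jk}$ for $k\ne i,j$. This
  has probability $\frac12(3/4)^{n-2}$, and there are $2n(n-1)$ such containments
  of rows or of columns. Two containments on the same side hold together with
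  probability $O((5/8)^n)$, by Lemma~\ref{lem:condition} and the densities found
  above. For two on opposite sides the probability is at most $(3/4)^{2(n-4)}$, as
  we see by ignoring the rows and columns with the indices involved. The
  Bonferroni inequalities complete the proof.
\end{proof}

\subsection{Hall matrices}\label{sec:hall}

It is shown in~\cite[Section 3.4]{HMSW} that $\d(\Halln)=\d(\Bn)-1$ for $n\ge3$.
Theorem~\ref{thm:full} therefore has the following consequence.

\begin{cor}
  The expansion \eqref{eq:main} also holds for $\d(\Halln)$.
\end{cor}

\section{Tropical matrices}\label{sec:trop}

\subsection{Positive semirings}

A semiring $\S$ with $0\ne1$ is \defn{positive} if sums and products of non-zero
elements are non-zero. It need not be commutative. Replacing each non-zero entry
by $1$ then defines a homomorphism $M_n(\S)\to\Bn$, which we call the
\defn{support}.

\begin{thm}\label{thm:positive}
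  Let $\S$ be a finite positive semiring with group of units $U$, and let $Z$ be
  the group of units that commute with every element of $\S$. There is a constant
  $\vartheta<1$ such that
  \[
    \d(M_n(\S))=\big(1+O(\vartheta^n)\big)\frac{|Z|\,|\S|^{n^2}}{(n!\,|U|^n)^2}.
  \]
\end{thm}

The support of an invertible matrix is a permutation matrix. Hence the group of
units $H$ of $M_n(\S)$ consists of the monomial matrices with non-zero entries in
$U$, and $|H|=n!\,|U|^n$. We identify $Z$ with the corresponding group of scalar
matrices, which is central in $M_n(\S)$.

\begin{lemma}\label{lem:posprime}
  The proportion of non-primes in $M_n(\S)$ is $e^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
  The support of a uniformly random $A\in M_n(\S)$ has distribution $\mu_p$ with
  $p=1-1/|\S|$. By Corollary~\ref{cor:rate}, it is prime with probability
  $1-e^{-\Omega(n)}$. If $x\in\S$ is not a unit, then $x\S$ and $\S x$ are proper
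  subsets of the finite set $\S$. So, except with probability at most $2n|\S|p^n$,
  there is no non-unit $x$ such that a row of $A$ has all of its entries in $x\S$
  or a column has all of its entries in $\S x$.

  Suppose that $A$ has both properties. Then $A$ is not a unit. If $A=BC$, then
  the support of one factor, say $B$, is a permutation matrix. If $x$ is the
  non-zero entry in row $i$ of $B$, then row $i$ of $A$ has entries in $x\S$, so
  $x\in U$. Hence $B$ is a unit. The argument for $C$ is dual.
\end{proof}

\begin{lemma}\label{lem:possym}
  For $M=M_n(\S)$, the sum $\Delta$ of Lemma~\ref{lem:orbits} is at most
  $e^{-\Omega(n)}|\S|^{n^2}$.
\end{lemma}
\begin{proof}
  Let $g,h\in H$ have non-zero entries $g_{i\sigma(i)}$ and $h_{j\pi(j)}$. Then
  $gA=Ah$ if and only if
  $g_{i\sigma(i)}A_{\sigma(i)\pi(j)}=A_{ij}h_{j\pi(j)}$ for all $i,j$. Call $(i,j)$
  \emph{free} if $g_{ii}=h_{jj}\in Z$, and let $N$ be the number of other positions.

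  On each cycle of $(\sigma,\pi)$ in $[n]^2$, one entry of a solution $A$
  determines the rest. At a fixed position that is not free, the equation
  $g_{ii}x=xh_{jj}$ fails for some $x\in\S$. The proportion of solutions is
  therefore at most $\rho^N$, where $\rho=\max(|\S|^{-1/2},1-1/|\S|)<1$.

  Choose $z\in Z$ occurring most often on the diagonal of $g$. Let $a$ and $b$ be
  the numbers of diagonal entries of $g$ and of $h$ different from $z$, and put
  $u=\max(a,b)$. Each column has at most $n-a$ free positions, so $N\ge na$. No
  position with $g_{ii}=z\ne h_{jj}$ is free, so $N\ge(n-a)b$. Adding gives
  $2N\ge nb$, and hence $N\ge nu/2$. If $u=0$, then $(g,h)=(z,z)$. At most
  $|Z|(n|U|)^{2u}$ pairs have a given $u$, and so
  \[
    \Delta/|\S|^{n^2}\le|Z|\sum_{u\ge1}\big(n^2|U|^2\rho^{n/2}\big)^u
    =O(n^2\rho^{n/2}).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
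  By Lemmas~\ref{lem:orbits}, \ref{lem:posprime}, and~\ref{lem:possym}, the number
  of double cosets of primes and the number of all double cosets are both
  $(1+O(\vartheta^n))|Z||\S|^{n^2}/|H|^2$, for some $\vartheta<1$. Since
  $|H|=e^{O(n\log n)}$, the result follows from Lemma~\ref{lem:gens}.
\end{proof}

\subsection{Min-plus and max-plus matrices}

For an integer $t\ge0$, the semiring $\Kmint$ has elements $0,\ldots,t,\infty$ and
addition $\min$, while $\Kmaxt$ has elements $-\infty,0,\ldots,t$ and addition
$\max$. In both, the infinite element is the zero of the semiring, and the product
of finite elements $a$ and $b$ is $\min(t,a+b)$. Each is a positive semiring with
$t+2$ elements whose only unit is the multiplicative identity $0$.
Theorem~\ref{thm:positive} therefore gives the last row of
Table~\ref{tab:results}.

\begin{cor}
  For every $t\ge0$ there is a constant $\vartheta<1$ such that $\d(M_n(\Kmint))$
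  and $\d(M_n(\Kmaxt))$ are both
  \[
    \big(1+O(\vartheta^n)\big)\frac{(t+2)^{n^2}}{(n!)^2}.
  \]
\end{cor}

\end{document}
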